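# A LOCAL AND POSITIVE HAMILTONIAN FOR DISSIPATIVE DETERMINISTIC SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract**

If quantum states are equivalence classes of a deterministic system, their evolution should follow from a Hamiltonian density that is both local and bounded from below. We construct such a density, in any dimension and with arbitrary interactions. It exists for every reversible cellular automaton, and for every dissipative one that can be inverted locally on its limit cycles. Each site is given a clock and one further real variable. The density is non-negative and has strictly finite range. The positive-frequency part of the deterministic evolution is reproduced exactly, and it contains the vacuum. For one choice of couplings, all states below an arbitrarily high, volume-independent threshold move deterministically. In three or more dimensions the automaton can be read off locally, with an error that grows with neither time nor volume.

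## 1. Introduction.

In 't Hooft's dissipative theory [1], Hilbert space is spanned by classes of deterministic states that share the same future. Their evolution is automatically unitary, but an acceptable Hamiltonian is harder to find. On a lattice, the requirements of Section 4 of Ref. [1] read

$$H=\sum_x h_x,\qquad [h_x,h_y]=0\ \ \text{if }|x-y|>\text{const},\qquad h_x\ge-\text{const}.\tag{1.1}$$

A flow in continuous time has a local generator, whose spectrum extends to $-\infty$. An automaton has a bounded logarithm, which in general is not local. The existence proof offered in Ref. [1] concerns free massless neutrinos with a cut-off. For interacting systems, it is suggested there that continuous fields, a local time variable and information loss might together remove the obstacle.

Later, 't Hooft tied energy to the periods of limit cycles, and pointed out that removing the negative energies endangers locality [2]. The expansion of the logarithm of an automaton has unresolved convergence problems [3]. Zimborás et al. showed that a quantum automaton need not have any local generator on its own Hilbert space [4].

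Closest to our method is the splitting of the deterministic generator as $H_+-H_-$, with $H_\pm\ge0$ and the constraint $H_-\psi=0$ [5]. Elze applied it to densities [6]. He needs a positive local operator commuting with the density, and in the interacting case his explicit choice leaves just one energy value.

The theory of computation supplies other partial answers. The clocks of Feynman and Margolus and their successors [7] have local, bounded Hamiltonians, but their wave packets spread. An ideal clock is exact, but its energy has no lower bound, while finite clocks approximate it [8]. Mooney et al. place such a clock on each site, with a size depending on the volume, running time and permitted error [9]. We know of no earlier construction for interacting automata that is at once exact, of finite range and bounded from below.

We give one here. From Ref. [5] we take the idea of a difference of squares, and from Ref. [7] that of local clocks which may not drift far apart. The new step is to complexify the clocks. The constraints then become Cauchy–Riemann equations, which are local and mutually compatible, and negative frequencies drop out because they are not normalizable.

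Section 2 describes the deterministic systems, and Section 3 shows the mechanism for one clock. The Hamiltonian and the results are stated in Section 4. Section 5 constructs the deterministic states, Section 6 bounds the energy of the others, and Section 7 treats the beables. Limitations are listed in Section 8. Appendix A shows that the vacuum is isolated.

## 2. Automata and equivalence classes.

Take a $d$-dimensional box or torus of side $L\ge3$, with $N=L^d$ sites. Distances are counted in lattice steps, and $x\sim y$ denotes nearest neighbours. Each site holds a symbol from a finite alphabet. The configurations $|s\rangle$ span the data space $\mathcal D$.

A *block automaton* is a permutation $U|s\rangle=|Fs\rangle$ of the form

$$U=U_m\cdots U_1,\qquad U_j=\prod_x e^{-ik_{j,x}}.\tag{2.1}$$

The gate $e^{-ik_{j,x}}$ permutes the configurations of the sites within distance $\rho\ge1$ of $x$. Gates in the same layer $j$ commute. We use principal logarithms, so their generators $k_{j,x}$ commute too. The integers $m$ and $\rho$ do not depend on $L$.

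This covers dissipative rules as well. Let $G$ be any automaton on the torus. Each class of states that eventually merge contains exactly one state lying on a limit cycle. Suppose a local rule $G'$ undoes $G$ on these states, as is always the case when $G$ is reversible on the infinite lattice [10]. Following Bennett [11], regard the alphabet as a cyclic group, double it, and apply three layers:

$$(s,b)\to(s,\,b+Gs),\qquad (s,b)\to(s-G'b,\,b),\qquad (s,b)\to(b,s).$$

On the limit cycles these send $(s,0)$ to $(Gs,0)$. The evolution of the classes of $G$ is thus part of a block automaton.

To make time continuous, give each site a clock $\theta_x$ of period $2\pi$. On the dial, mark windows $I_1,\dots,I_m$ of length $\pi/m$, centred at $(2j-1)\pi/m$. The gaps between them also have length $\pi/m$, and one gap is centred at $0$. Put

$$\delta=\frac{\pi}{4m\rho},\qquad \Omega=\{\theta\in\mathbb R^N:\ |\theta_x-\theta_y|<\delta\ \text{ for all }x\sim y\}.\tag{2.2}$$

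In the convex set $\Omega$, the clocks of two overlapping gates differ by less than $\pi/2m$, so they never stand in different windows.

Let the clocks obey the dissipative law

$$\dot\theta_x=1+\sum_{y\sim x}(\theta_y-\theta_x),\tag{2.3}$$

which preserves $\Omega$ by the maximum principle. Gate $(j,x)$ is applied when $\theta_x$ passes the middle of $I_j$, and undone if it passes backwards. The data are then determined by $\theta$ and by the configuration $s$ obtained on winding all clocks to zero.

The differences between clocks decay, while their mean $\tau=N^{-1}\sum_x\theta_x$ advances at unit speed. The equivalence classes are therefore the pairs $(\tau,s)$, with $(\tau+2\pi,s)\equiv(\tau,Fs)$. Their Hilbert space $\mathcal C$ consists of $\mathcal D$-valued functions, with

$$\psi(\tau+2\pi)=U^{-1}\psi(\tau),\qquad H_{\rm cl}=-i\,d/d\tau .\tag{2.4}$$

The eigenvectors are $e^{iE\tau}\eta$, where $U\eta=e^{-2\pi iE}\eta$. A cycle of $T$ steps contributes the levels $E=n/T$, for all integers $n$. We write $\mathcal C_+$ for the span of those with $E>0$. The task is to retain $\mathcal C_+$ without giving up (1.1).

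## 3. A model with one clock.

Add to a single clock a real variable $u$, put $w=u+i\theta$, and use the measure $\exp(-e^{2u})\,du\,d\theta$. Define

$$A=\tfrac12e^{-u}(\partial_u+i\partial_\theta),\qquad B=e^u-A.$$

If $f$ depends on $\theta$ through $e^{iE\theta}$, one partial integration gives

$$\|Bf\|^2-\|Af\|^2=E\,\|f\|^2 .$$

So the positive operator $B^\dagger B$ equals the deterministic generator on the solutions of $Af=0$. These are the functions $e^{Ew}$, and they are normalizable precisely when $E>0$. The dispersion law is exactly linear on a half-line, and then stops. The same use of holomorphic functions is familiar from the zero modes of Aharonov and Casher [12].

For many clocks, the condition $\theta\in\Omega$ must be maintained, and this would seem to spoil the partial integration. We shall only integrate along the direction in which all variables move together. That direction never meets the boundary of $\Omega$.

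## 4. The Hamiltonian density.

Wave functions $f(\theta,u)$ take values in $\mathcal D$, with $\theta_x$ defined modulo $2\pi$ and $u_x$ real. Their norm is $\int|f|^2e^{-\varphi}d\theta\,du$, where

$$\varphi=\sum_xe^{2u_x}+\beta\sum_{\text{bonds }xy}\big[(u_x-u_y)^2+v(\theta_x-\theta_y)\big].\tag{4.1}$$

Here $\beta>0$, and $v$ is a smooth, even, periodic function equal to $\theta^2$ for $|\theta|\le\delta$. Choose smooth periodic functions $b_j$, supported in $I_j$ and with unit integral over it. Define

$$\nabla_x=\partial_{\theta_x}+ia_x,\qquad a_x=\sum_jb_j(\theta_x)\,k_{j,x},$$

$$A_x=\tfrac12e^{-u_x}(\partial_{u_x}+i\nabla_x),\qquad B_x=e^{u_x}-A_x,\qquad C_{xy}=e^{-u_x}(\nabla_x-\nabla_y).$$

Call a bond *broken* if its clocks are more than $\delta$ apart on the dial, and let $n_x$ count the broken bonds at $x$. With couplings $\lambda>1$ and $\mu\ge0$, the density is

$$\boxed{\;h_x=B_x^\dagger B_x+\lambda A_x^\dagger A_x+\mu\sum_{y\sim x}C_{xy}^\dagger C_{xy}+\lambda n_x\;}\tag{4.2}$$

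The boundary conditions are part of this definition. The surfaces on which two neighbouring clocks are exactly $\delta$ apart are walls. Derivatives are taken as distributions away from the walls, and no continuity across them is required. Each of $A_x,B_x,C_{xy}$ has its maximal domain, and so is closed and densely defined. Then $h_x$ and $H=\sum_xh_x$ are the self-adjoint operators of the closed, non-negative quadratic forms given by (4.2).

These forms do not connect regions separated by a wall. Where some bond is broken, $H\ge\lambda$. Where none is, the clock differences around each plaquette add up to zero. In a box, the clocks can then be lifted to $\Omega$, uniquely up to a common multiple of $2\pi$. We call this sector $\mathcal H_0$. On a torus, unbroken configurations also carry conserved winding numbers, and we discard the sectors where these do not vanish.

Our results hold for every block automaton and every $L$:

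> **I.** *The density (4.2) obeys (1.1). It is non-negative and acts only on sites within distance $\rho+1$ of $x$. It depends on $L$ only through the gates and bonds there.*
>
> **II.** *There is an isometry $V:\mathcal C_+\to\mathcal H_0$ with $HV=VH_{\rm cl}$. We call its range $\mathcal P$.*
>
> **III.** *The lowest energy is $1/T_{\max}$, where $T_{\max}$ is the length of the longest cycle, and it is attained in $\mathcal P$. If $\mu>0$, all ground states lie in $\mathcal P$, one for each longest cycle, and the spectrum below $\lambda$ is discrete.*
>
> **IV.** *If $\mu=0$, every state composed of energies below $\lambda$ evolves by a rigid advance of all clocks at unit speed, the gates being applied as the clocks pass their windows.*
>
> **V.** *The space $\mathcal P$ has an orthonormal basis that is permuted by $e^{-2\pi iH}$. Moreover, for each integer $M\ge1$ it contains orthonormal states $\Psi_s$, with energies in $[M,3M]$, such that*
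> $$e^{-2\pi iH}\Psi_s=\Psi_{Fs}.\tag{4.3}$$
> *In the state $\Psi_s$, a measurement of the symbol at any given site $x$ yields $s_x$, except with probability at most*
> $$4m^2\,(3/M+\gamma/\beta).\tag{4.4}$$
> *The number $\gamma$ depends only on the lattice, and is bounded uniformly in $L$ if $d\ge3$.*

To prove I, multiply the wave functions by $e^{-\varphi/2}$. This turns the Hilbert space into a tensor product over sites. It changes $\partial_{u_x}$ and $\partial_{\theta_x}$ only by functions of the variables at $x$ and its neighbours. A wall affects a derivative only if its bond touches the site being differentiated, since all other walls are parallel to that derivative. Hence $h_x$ acts on the stated tensor factors, and distant densities commute.

## 5. The deterministic states.

First we remove the gates. On $\Omega$, the operators $a_x$ and $a_y$ commute: either their supports are disjoint, or one vanishes, or both belong to the same layer. The connection $\nabla$ is therefore flat. As $\Omega$ is convex, there is a unique smooth unitary $W(\theta)$ with

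$$\partial_{\theta_x}W=-ia_xW,\qquad W(0)=1 .\tag{5.1}$$

We write $\theta+t$ for a shift of all clocks by $t$. Integrating (5.1) along the diagonal gives $W(2\pi,\dots,2\pi)=U$, and uniqueness then gives $W(\theta+2\pi)=W(\theta)U$.

Put $f=W\tilde f$. On $\tilde f$ the operator $\nabla_x$ acts as $\partial_{\theta_x}$, and the automaton appears only in the condition

$$\tilde f(\theta+2\pi,u)=U^{-1}\tilde f(\theta,u).\tag{5.2}$$

The rigid advance of statement IV is $\tilde f(\theta,u)\to\tilde f(\theta-t,u)$. This unitary group preserves $\Omega$, $\varphi$ and every term of the quadratic form. Its generator $P=-i\sum_x\partial_{\theta_x}$ thus commutes with $H$. By (5.2), $P$ has pure point spectrum, consisting of the same numbers $E$ as that of $H_{\rm cl}$. We may treat each eigenspace separately.

It is convenient to write

$$\sigma=\frac1N\sum_xu_x,\qquad \xi_x=u_x-\sigma,\qquad \zeta_x=\theta_x-\tau,\qquad R^2=\sum_xe^{2u_x}.$$

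At fixed $\xi$, we have $\partial_\sigma=\sum_x\partial_{u_x}$ and $\partial_\sigma\varphi=2R^2$.

Let $f$ be in the form domain, with $Pf=Ef$. Since $e^{u_x}=A_x+B_x$, the function $Rf$ is normalizable. Expanding the squares gives

$$\sum_x\big(\|B_xf\|^2-\|A_xf\|^2\big)=\|Rf\|^2-\mathrm{Re}\,\langle\tilde f,(\partial_\sigma-E)\tilde f\rangle ,$$

and all integrands are absolutely integrable.

The lines along which only $\sigma$ varies are complete and cross no wall. On almost every such line, $|\tilde f|^2e^{-\varphi}$ is absolutely continuous and integrable, with integrable derivative. The integral of that derivative vanishes, so $\mathrm{Re}\langle\tilde f,\partial_\sigma\tilde f\rangle=\|Rf\|^2$. The right-hand side above is therefore $E\|f\|^2$, and

$$\langle f,Hf\rangle=E\|f\|^2+(1+\lambda)\sum_x\|A_xf\|^2+\mu\sum_x\sum_{y\sim x}\|C_{xy}f\|^2 .\tag{5.3}$$

Let $\mathcal B\subset\mathcal H_0$ be the closed subspace on which all $A_x$ vanish. It consists of the normalizable $\tilde f$ that are holomorphic in the variables $w_x=u_x+i\theta_x$. If $f\in\mathcal B$ and $Pf=Ef$, then $\partial_\sigma\tilde f=E\tilde f$, and along each line

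$$|\tilde f|^2e^{-\varphi}\,d\sigma\ \propto\ R^{2E-1}e^{-R^2}dR .\tag{5.4}$$

This is integrable only for $E>0$. In that case $\|Rf\|^2=E\|f\|^2$, so all $B_xf$ are normalizable. If the last term of (5.3) also vanishes, $f$ minimizes the form in its eigenspace, and hence $Hf=Ef$.

The equations $C_{xy}f=0$ say that $\tilde f$ does not depend on the differences between clocks. This is exactly the information dissipated by (2.3). A holomorphic function with this property depends only on $\sigma+i\tau$. The common solutions with $P=E$ are thus

$$V(e^{iE\tau}\eta)=\chi_E(u)\,e^{iE\tau}\,W(\theta)\,\eta,\qquad \chi_E\propto e^{E\sigma},\qquad E>0 .\tag{5.5}$$

They are normalizable, by (5.4) and the Gaussian factor in $\xi$. We normalize $\chi_E>0$ with respect to the $u$-dependent part of the weight. We scale the remaining part to $(d\tau/2\pi)\,\nu(d\zeta)$, with $\nu$ a probability measure. States with different $E$ are orthogonal, being eigenvectors of $P$. So (5.5) defines the isometry of statement II.

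## 6. The other states, and the vacuum.

To bound the energy outside $\mathcal B$ we use Hörmander's estimate [13], in the following form. Let $X\subset\mathbb C^N$ be open and pseudoconvex. Let $\phi$ be smooth and real, with positive definite complex Hessian $\phi''=(\partial_j\bar\partial_k\phi)$. Then the squared distance of any $g\in L^2(X,e^{-\phi})$ from the holomorphic functions in this space is at most

$$\int_X\langle\bar\partial g,(\phi'')^{-1}\bar\partial g\rangle\,e^{-\phi}.$$

Decompose $\tilde f$ in an eigenbasis of $U$. For a component with eigenvalue $e^{-2\pi iE_0}$, the function $g=e^{-E_0(\sigma+i\tau)}\tilde f$ is periodic in $\tau$, by (5.2). It is a function of $z=e^{\sigma+i\tau}$ and of the $N-1$ differences $w_x-w_{x_0}$, for a fixed site $x_0$. These range over the product of $\mathbb C\setminus\{0\}$ with a convex set, which is pseudoconvex.

The prefactor and the Jacobian change $\varphi$ by a multiple of $\log|z|$, whose complex Hessian vanishes. The bracket in the estimate is invariant under holomorphic changes of coordinates, so we may evaluate it in the coordinates $w_x$. There,

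$$\varphi''=\mathrm{diag}(e^{2u_x})+\beta\Delta\ \ge\ \mathrm{diag}(e^{2u_x}),$$

where $\Delta\ge0$ is the lattice Laplacian. Since $A_x$ acts on $\tilde f$ as $e^{-u_x}\partial/\partial\bar w_x$, we obtain

$$\sum_x\|A_xf\|^2\ \ge\ \mathrm{dist}(f,\mathcal B)^2 .\tag{6.1}$$

The constant is the same for all volumes and all automata. As the other terms of (4.2) are non-negative,

$$\langle f,Hf\rangle\ge\lambda\|f\|^2\qquad\text{if } f\perp\mathcal B .\tag{6.2}$$

For $\mu=0$, Section 5 shows that $\mathcal B$ is invariant and that $H=P$ on it. By (6.2), it contains all states with energies below $\lambda$. This proves IV.

Now take any $\mu\ge0$. The eigenspaces of $P$ with $E\le0$ are orthogonal to $\mathcal B$, so $H\ge\lambda$ on them, as it is when a bond is broken. For $E>0$, Eq. (5.3) gives $H\ge E$, and (5.5) attains this value.

The smallest positive $E$ is $1/T_{\max}\le1<\lambda$. It occurs once on each longest cycle and on no other cycle. If $\mu>0$, equality in $H\ge E$ forces all $A_xf$ and $C_{xy}f$ to vanish, so that $f\in\mathcal P$. Together with Appendix A, this proves III.

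A limit cycle of period $2\pi T$ has thus become the ladder $1/T,\,2/T,\dots$, and the vacuum belongs to the longest cycle. Both features were anticipated in Ref. [2]. Here they follow from a local density.

## 7. Beables.

For any $H\ge0$, observables that commute with one another at *all* times are constant. They generate a commutative von Neumann algebra invariant under time translations, and by Borchers' theorem [14] these act on it by inner automorphisms, hence trivially. Moving beables can therefore only be expected at discrete times, as in (4.3).

Let $\Pi_E$ project $\mathcal D$ on the eigenspace $U=e^{-2\pi iE}$. Take a real function $c(E)$, vanishing outside a bounded set of positive $E$, with $\sum_{n\in\mathbb Z}c(E+n)^2=1$. Define

$$\Psi_s=\sum_Ec(E)\,V\big(e^{iE\tau}\,\Pi_E|s\rangle\big).\tag{7.1}$$

These states are orthonormal and obey (4.3). Taking for $c$ the indicator functions of $(0,1],(1,2],\dots$ produces a basis of $\mathcal P$.

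It remains to show that the label $s$ can be read off locally. Choose

$$c(E)=M^{-1/2}\sin\frac{\pi(E-M)}{2M}\quad\text{on }[M,3M],$$

and zero elsewhere. This satisfies the sum rule. Poisson summation turns (7.1) into

$$\tilde\Psi_s=\sum_{n\in\mathbb Z}\Phi(\tau+2\pi n,u)\,U^n|s\rangle,\qquad \Phi(\tau,u)=\int c(E)\,\chi_E(u)\,e^{iE\tau}dE .\tag{7.2}$$

By Plancherel's theorem, $\|\Phi(\tau,\cdot)\|^2d\tau/2\pi$ is a probability distribution on the real line. Since $\partial_E\chi_E=(\sigma-\langle\sigma\rangle_E)\chi_E$, its second moment is

$$\langle\tau^2\rangle=\frac{\pi^2}{4M^2}+\int c(E)^2\,\mathrm{Var}_E(\sigma)\,dE ,\tag{7.3}$$

where the subscript refers to the state $\chi_E$.

Write $\sigma=\log R-\ell(\xi)$, with $\ell=\frac12\log\sum_xe^{2\xi_x}$. In the state $\chi_E$, the variables $R$ and $\xi$ are independent, with law proportional to

$$R^{2E-1}e^{-R^2}dR\ \ e^{-S(\xi)}d\xi,\qquad S=\beta\langle\xi,\Delta\xi\rangle+2E\,\ell(\xi).\tag{7.4}$$

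As $R^2$ has a gamma distribution,

$$\mathrm{Var}(\log R)=\tfrac14\sum_{n\ge0}(E+n)^{-2}\le\frac1{2M}.$$

For $\xi$ we use the Brascamp–Lieb inequality [15]. For a probability density $e^{-S}$ on a convex set, with Hessian $S''\ge K>0$, the variance of a function $q$ is at most the mean of $\langle\nabla q,K^{-1}\nabla q\rangle$. Since $\ell$ is convex, we may take $K=2\beta\Delta$ on vectors with zero sum.

Extend $\Delta^{-1}$ by zero on the constants, and put $\gamma=\max_x(\Delta^{-1})_{xx}$. The gradient of $\ell$ is a probability vector, so convexity gives $\mathrm{Var}(\ell)\le\gamma/2\beta$. The same inequality applied to $\nu$, which is even in $\zeta$, gives $\langle\zeta_x^2\rangle\le\gamma/2\beta$. Inserting these bounds, we find for $\theta_x=\tau+\zeta_x$

$$\langle\tau^2\rangle\le\langle\theta_x^2\rangle\le\varepsilon,\qquad \varepsilon=3/M+\gamma/\beta .\tag{7.5}$$

The normalized eigenfunctions of $\Delta$ have squared modulus at most $2^d/N$. Its non-zero eigenvalues are at least $4|k|^2/L^2$, labelled by distinct integer vectors $k\ne0$ with $|k_i|\le L$. Hence

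$$\gamma\le2^{d-2}L^{2-d}\sum_k|k|^{-2}.$$

This is bounded for $d\ge3$. It is of order $\log L$ for $d=2$, and of order $L$ for $d=1$.

Let $O$ project on the configurations whose symbol at $x$ differs from $s_x$. We estimate $\|O\Psi_s\|$ from (7.2), using the fundamental domain $|\tau|<\pi$.

Suppose $|\theta_x|<\pi/4m$. All clocks within distance $\rho$ of $x$ then lie in the gap around zero, and they stay there along the segment from $0$ to $\theta$. By (5.1), $W^\dagger OW$ is constant on this segment, so $OW(\theta)|s\rangle=0$. By Chebyshev's inequality, the term $n=0$ thus contributes a norm of at most $(4m/\pi)\sqrt\varepsilon$.

In a term with $n\ne0$, the first argument of $\Phi$ has modulus at least $(2|n|-1)\pi$. By the Cauchy–Schwarz inequality, these terms together contribute at most

$$\Big(\langle\tau^2\rangle\sum_{n\ne0}\frac1{(2|n|-1)^2\pi^2}\Big)^{1/2}\le\tfrac12\sqrt\varepsilon .$$

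So $\|O\Psi_s\|^2\le(4m/\pi+\frac12)^2\varepsilon\le4m^2\varepsilon$, which completes the proof of V.

Because (4.3) is exact, the same bound holds after any number of steps. For $d\ge3$, one may fix $M$ and $\beta$ to make it as small as desired, and then take $\lambda>3M$. The whole automaton is then locally visible below the threshold, however large the lattice.

## 8. Conclusions and remarks.

The conditions (1.1) can be met, without approximation, by a Hamiltonian that carries the evolution of any block automaton. Continuous fields and a local time variable are both used, as Ref. [1] proposed. Information loss enters through the term with $\mu>0$, which selects wave functions that depend only on the equivalence class. The proofs of I, II and IV never use that the gates are permutations, so these statements hold for periodic quantum circuits too.

The construction has the following limitations.

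First, the local Hilbert space is infinite-dimensional and the couplings are unbounded. In an eigenstate in $\mathcal P$ of energy $E$, the lattice average of $e^{2u_x}$ is $E/N$. At fixed energy, the factors $e^{-u_x}$ therefore grow with the volume. One may instead take $M$ proportional to $N$, which keeps that average of order one and leaves V intact. We claim no bound on signal speeds for general states. All statements concern finite lattices, although the constants in I, IV and (for $d\ge3$) V are uniform.

Secondly, the uniform threshold of IV and the isolated vacuum of III are proved for different values of $\mu$. For $\mu=0$ the levels are infinitely degenerate, owing to the unobserved differences between clocks. For $\mu>0$ we have not shown that the partition function is finite.

Finally, when a rule $G$ is embedded as in Section 2, the vacuum is that of the doubled automaton, and need not lie on a cycle of $G$. We have made no claim about gravity, holography, Bell's inequalities or the Standard Model. The result is that locality and positivity of the Hamiltonian, by themselves, do not stand in the way of a deterministic theory.

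## Appendix A. The vacuum is isolated.

Let $\mu>0$. By Section 6, only the finitely many eigenspaces of $P$ with $0<E<\lambda$ contribute to the spectrum below $\lambda$. It suffices to show that, in each of them, a set of functions with bounded norm and energy is precompact. Constants in this Appendix may depend on $N$.

Write $\tilde f=e^{E(\sigma+i\tau)}g(R,\xi,\zeta)$. The norm of $g$ is given by the measure (7.4) times $\nu$. We have $e^{-u_x}\ge1/R$ and $\sum_x\partial_{\theta_x}g=0$. The $C$-terms in (5.3) therefore bound $R^{-1}$ times all $\theta$-derivatives of $g$. The $A$-terms then bound $R^{-1}$ times all $u$-derivatives. Since $\nabla\ell$ is bounded, we obtain bounds on the norms of

$$\partial_Rg,\qquad R^{-1}\nabla_\xi g,\qquad R^{-1}\nabla_\zeta g,\qquad Rg ,$$

the last because $e^{u_x}=A_x+B_x$.

The bound on $Rg$ prevents the norm from escaping to $R=\infty$. For $R<1$, the Cauchy–Schwarz inequality gives, on each radial line,

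$$|g(R)|^2\le\text{const}\,\Big(1+\int_R^1r^{1-2E}dr\Big)\int_0^1\big(|g|^2+|\partial_rg|^2\big)\,r^{2E-1}dr .$$

The first bracket times $R^{2E-1}$ is integrable at zero, so no norm escapes to $R=0$.

For $R$ in a compact interval, expanding $\int|\nabla_\xi g-\frac12g\nabla S|^2e^{-S}\ge0$ gives

$$\int\Big(\tfrac14|\nabla S|^2-\tfrac12\nabla^2S\Big)|g|^2e^{-S}d\xi\ \le\ \int|\nabla_\xi g|^2e^{-S}d\xi .$$

The bracket grows like $|\xi|^2$, so no norm escapes to large $\xi$. The variable $\zeta$ ranges over a bounded convex set. What remains is a bounded convex domain, on which Rellich's theorem gives the required compactness.
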